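# Inversion Phenomena in Trimerized Quantum Spin Chains: Proofs for Both Anisotropies and Néel Order in the Pure XY Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $S=1/2$ trimerized $XXZ$ chain with next-nearest-neighbor interactions and the distorted diamond chain, at weak inter-trimer coupling. For every $XY$-like anisotropy $-1<\Delta<1$ we prove long-range order along $z$ and a spectral gap in an open region of couplings. The order is of Néel type for $0\le\Delta<1$. This includes the pure $XY$ chain, where first-order perturbation theory predicts no Néel region. For every Ising-like anisotropy $\Delta>1$ we prove that, at a suitably tuned frustrating coupling, the chain has a gapless ground state with algebraic correlations and neither Néel nor dimer order.

## §1. Introduction

An antiferromagnetic $XXZ$ chain normally follows its anisotropy $\Delta=J_z/J_\perp$. It has Néel order for $\Delta>1$ and is a gapless spin fluid (SF) for $\Delta<1$. Okamoto and Ichikawa [1] found that this rule can be reversed in the distorted diamond chain. Okamoto [2] found the same *inversion phenomenon* in the trimerized chain with next-nearest-neighbor interactions. Each trimer carries a pseudo-spin $1/2$, and frustration makes the transverse and longitudinal pseudo-spin couplings vanish at different parameter values.

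Later work treated unequal anisotropies [3], a three-leg ladder [4] and mixed diamond chains [5]. Néel order with easy-plane anisotropy has also been found numerically in a frustrated ferromagnetic chain [6] and in the frustrated honeycomb $XY$ model [7].

For the two chains of Refs. [1, 2], the evidence consists of first-order perturbation theory and diagonalization of finite systems. This leaves two questions.

- Neither method controls the infinite chain, and as far as we know neither inversion has been proved.
- The first-order Néel region shrinks to a line as $\Delta\to0$. It has accordingly been remarked that, for strong trimers, this phase seems to disappear in the pure $XY$ limit [8].

We prove both inversions for both chains. We also show that the Néel phase survives at $\Delta=0$, and even at slightly negative $\Delta$, through a second-order mechanism.

The proof for the $XY$-like case adapts the local unitary transformations of Ref. [9] and Yarotsky's space-time coarse graining [10]. The proof for the Ising-like case adapts the fermionic renormalization group [11, 12]. The spin-chain results of Ref. [11] do not apply directly, because the interactions inside a trimer are strong.

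## §2. $S=1/2$ Trimerized $XXZ$ Chain and Its Inversion Regions

We take the intra-trimer coupling $J_1$ as the unit of energy and consider

$$H=\sum_j\left(h_{3j-1,3j}+h_{3j,3j+1}+J_4h_{3j-1,3j+1}\right)+\sum_jv_j,$$

$$v_j=J_2h_{3j+1,3j+2}+J_3\left(h_{3j,3j+2}+h_{3j+1,3j+3}\right),\tag{2.1}$$

where $h_{m,n}=S^x_mS^x_n+S^y_mS^y_n+\Delta S^z_mS^z_n$ and $J_2,J_3>0$. The choice $J_4=J_3$ is the chain of Ref. [2], and $J_4=0$ is the distorted diamond chain. Everything below holds for both.

Let $H_0$ be the first sum minus its ground-state energy, and put $V=\sum v_j$ and $\varepsilon=\max(J_2,J_3)$. Let $M_j=S^z_{3j-1}+S^z_{3j}+S^z_{3j+1}$, and let $F$ reverse all spins. Constants $c,C$ never depend on the chain length or on $\varepsilon$.

We begin with one trimer. Define $a>0$ and $A$ by

$$a-2/a=\Delta+(1-\Delta)J_4,\qquad A^2=a^2+2 .$$

Listing the amplitudes for a down spin on the left, central and right site, the eigenstates with $M=1/2$ are

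$$|0\rangle=\frac{(1,-a,1)}{A},\qquad|1\rangle=\frac{(1,0,-1)}{\sqrt2},\qquad|2\rangle=\frac{(a,2,a)}{\sqrt2A}.$$

The remaining eigenstates are $|3\rangle=|\!\uparrow\uparrow\uparrow\rangle$ and $|\bar k\rangle=F|k\rangle$. The excitation energies are $e_0=0$ and, up to $O(J_4)$,

$$e_1=a/2,\qquad e_2=A^2/2a,\qquad e_3=(a^2-1)/a .$$

They are positive for $\Delta>-1$ and small $\varepsilon$. The doublet $|0\rangle,|\bar0\rangle$ defines the pseudo-spin $\boldsymbol T_j$. Its projector is $P_j$, and $P=\prod P_j$.

We collect the matrix elements of the left and central spins into two-component vectors. These are $p_k=\langle\bar k|S^-|0\rangle$ and $q_k=\langle k|S^z|0\rangle$ for $k\le2$, and $p_3=\langle3|S^+|0\rangle$:

$$p_0=\frac{(-2a,2)}{A^2},\quad p_1=\frac{(a,0)}{\sqrt2A},\quad p_2=\frac{(2-a^2,2a)}{\sqrt2A^2},\quad p_3=\frac{(1,-a)}{A},$$

$$q_0=\frac{(a^2,2-a^2)}{2A^2},\quad q_1=\frac{(-1,0)}{\sqrt2A},\quad q_2=\frac{(-a,2a)}{\sqrt2A^2}.$$

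Replacing the left spin by the right one multiplies these by $\pi_k$, where $\pi_1=-1$ and $\pi_k=1$ otherwise. With $B(x,y)=J_2x_1y_1+J_3(x_1y_2+x_2y_1)$, set $p_{km}=B(p_k,p_m)$ and $q_{km}=B(q_k,q_m)$.

The second-order effective Hamiltonian is $H_{\rm eff}=PVP-PV(1-P)H_0^{-1}VP$. Its terms involve at most three neighboring trimers. They are real and invariant under $F$ and under rotations about $z$, so each contains each of $T^x,T^y,T^z$ an even number of times. Hence, up to a constant,

$$H_{\rm eff}=\sum_j\sum_{r=1,2}\left\{K_r^\perp(T^x_jT^x_{j+r}+T^y_jT^y_{j+r})+K_r^zT^z_jT^z_{j+r}\right\}.\tag{2.2}$$

Summing over intermediate states gives

$$K_1^\perp=J_\perp^{\rm eff}+2\Delta{\sum}'\frac{q_{km}p_{km}}{e_k+e_m},$$

$$K_1^z=J_z^{\rm eff}+\frac12{\sum}'\frac{p_{km}^2}{e_k+e_m}+\frac{p_{33}^2}{4e_3}-\sum_{k=0}^2\frac{p_{3k}^2}{e_3+e_k},\tag{2.3}$$

$$K_2^\perp=-\frac12\sum_{k=1}^3\frac{\pi_kp_{0k}^2}{e_k},\qquad K_2^z=-8\Delta^2\sum_{k=1}^2\frac{\pi_kq_{0k}^2}{e_k}.$$

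Here $\sum'$ runs over $k,m\in\{0,1,2\}$, not both zero. The first-order terms are those of Refs. [1–3]:

$$J_\perp^{\rm eff}=p_{00}=\frac{4a(aJ_2-2J_3)}{A^4},\qquad J_z^{\rm eff}=4\Delta q_{00}=\frac{\Delta a^2\{a^2J_2-2(a^2-2)J_3\}}{A^4}.$$

At $\Delta=0$ and $J_3=aJ_2/2$ both first-order couplings vanish. To leading order, $e_1=e_3=e_2/2=1/\sqrt2$, $p_{22}=p_{31}=0$, and

$$-p_{01}=p_{12}=p_{30}=p_{32}=\frac{J_2}{4\sqrt2},\qquad -p_{02}=p_{11}=-p_{33}=\frac{J_2}4 .$$

Thus $K_1^\perp=K_2^z=0$ and, up to $O(J_2^3)$,

$$K_1^z=\frac{\sqrt2}{16}J_2^2,\qquad K_2^\perp=-\frac{\sqrt2}{64}J_2^2 .\tag{2.4}$$

Virtual excitations therefore generate an antiferromagnetic Ising coupling from purely transverse exchange. The competing coupling $K_2^\perp$ is of the same order, but it annihilates the Néel states and is four times weaker. The next theorem shows that this is enough.

**Theorem 1.** Let $\Delta$ range over a compact subset of $(-1,\infty)$, and fix $\theta,\eta\in(0,1)$. There are $\varepsilon_0,\delta,c,C>0$ with the following property. Suppose that $\varepsilon\le\varepsilon_0$ and that $K=|K_1^z|$ satisfies

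$$K\ge\theta\varepsilon^2,\qquad2|K_2^\perp|+2|K_2^z|\le(1-\theta)K,\qquad|K_1^\perp|\le\delta K.\tag{2.5}$$

Then, on a ring with a large even number $L$ of trimers, the two lowest levels of $H$ differ by at most $CKLe^{-cL}$. All other levels lie at least $cK$ above them. In both states, with $\varsigma=-\operatorname{sgn}K_1^z$,

$$4\varsigma^r\langle M_jM_{j+r}\rangle\ge1-\eta\qquad\text{for all }j,r.$$

**Corollary.** For all sufficiently small $J_2$ and all

$$-J_2/6\le\Delta\le1-CJ_2,$$

the chain is gapped and Néel ordered on an interval of $J_3$ around $aJ_2/2+O(J_2^2)$. The interval has length at least $cJ_2^2$, and at least $c(\Delta)J_2$ for fixed $0<\Delta<1$. For fixed $-1<\Delta<0$ and small $J_2$, the chain is gapped and ferrimagnetically ordered along $z$ on such an interval.

*Proof.* By continuity, $K_1^\perp$ has a zero at $J_3=aJ_2/2+O(\Delta J_2^2)$. There, (2.3) and (2.4) give

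$$K_1^z=(a/A)^4\Delta(1-\Delta)J_2+\left[\sqrt2/16+O(|\Delta|+J_2)\right]J_2^2,$$

$$2|K_2^\perp|+2|K_2^z|=\left[\sqrt2/32+O(|\Delta|+J_2)\right]J_2^2 .$$

For small $|\Delta|$ we have $(a/A)^4\simeq1/4$. Since $\sqrt2/16-1/24>\sqrt2/32$, conditions (2.5) hold with a fixed $\theta$ for $-J_2/6\le\Delta\le\Delta_0$, where $\Delta_0$ is a small constant. In the remaining cases the first term of $K_1^z$ dominates, provided $C$ is large. The conditions persist when $J_3$ changes by a small multiple of $K$. ∎

For Ising-like anisotropy we work near the zero of $J_z^{\rm eff}$ instead.

**Theorem 2.** Let $\Delta>1$ and $0<\eta<1$. For every sufficiently small $J_2$ there is a value $J_3=aJ_2/2\Delta+O(J_2^2)$ at which the infinite chain has a ground state $\omega$ with the following properties.

1. It is invariant under $F$, rotations about $z$ and the translations $\tau_r$ by $r$ trimers.
2. For local operators $O,O'$ that conserve the total $S^z$,
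$$|\omega(O\,\tau_rO')-\omega(O)\omega(O')|\le C_{O,O'}|r|^{-2+\eta}.$$
3. $\sum_r|r|\,|\omega(M_0M_r)|=\infty$.
4. The excitation spectrum above $\omega$ meets $(0,E)$ for every $E>0$.

Properties 1 and 2 exclude Néel, ferrimagnetic and dimer order in $\omega$. Properties 2 and 3 fix the decay exponent of $\omega(M_0M_r)$ between $2-\eta$ and $2$.

We can check (2.3) against published data. Near the SF–ferrimagnetic boundary, a sublattice rotation turns (2.2) into a weakly anisotropic ferromagnet. The leading splitting of its ground multiplet vanishes when $K_1^z+K_2^z+K_1^\perp-K_2^\perp=0$. For $\Delta=2.5$ and $J_4=J_3$ this gives $J_3\simeq0.68495J_2+0.132J_2^2$, which is $0.006863$ at $J_2=0.01$. Ref. [2] reports $0.006863$ from diagonalization and $0.006850$ from first order. This comparison is perturbative and is not used in the proofs.

## §3. Néel State for the $XY$-like Anisotropy

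We now prove Theorem 1.

### 3.1. Unitary transformation

For an operator $X$ on an interval $I$ of trimers, put $P_I=\prod_{j\in I}P_j$ and $Q_I=1-P_I$, and define

$$X^{\rm o}=P_IXQ_I+Q_IXP_I,\qquad X^{\rm d}=X-X^{\rm o},\qquad\mathcal S(X)=H_{0,I}^{-1}Q_IXP_I-{\rm h.c.}$$

Then $[\mathcal S(X),H_0]=-X^{\rm o}$. We apply these maps to sums term by term. Let $X=[\mathcal S(V),V-V^{\rm o}/2]$ and $\mathcal G=\mathcal S(V)+\mathcal S(X)$. Expanding in commutators,

$$e^{\mathcal G}He^{-\mathcal G}=H_0+V^{\rm d}+X^{\rm d}+\sum_IR_I,\qquad\|R_I\|\le(C\varepsilon)^{\max(3,|I|-1)}.$$

The bound holds because a term of order $m$ acts on at most $m+1$ trimers. Also, there are at most $C^nn!$ nonzero $n$-fold commutators per site, and each comes with a factor $1/n!$.

We have $P(V^{\rm d}+X^{\rm d})P=H_{\rm eff}$. Write the trimer space as $\mathbb C^2\otimes\mathbb C^4$, labelled by the sign of $M_j$ and the level $k_j$, and let $\boldsymbol T_j$ act on the first factor. The $P_I$ block of each local term is $O_IP_I=O_I-O_IQ_I$ for some pseudo-spin operator $O_I$. Therefore

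$$e^{\mathcal G}He^{-\mathcal G}=H_0+H_{\rm eff}+\sum_{|I|\le3}Y_I+\sum_IR_I,\tag{3.1}$$

where $Y_I=Q_IY_IQ_I$ and $\|Y_I\|\le C\varepsilon$. Every term is real and commutes with $F$.

### 3.2. Domain walls

Set $s_j=2\varsigma^jT_j^z$, $d_j=(1-s_js_{j+1})/2$ and $\sigma_j=(d_j,k_j)$. We call $j$ a *defect* if $\sigma_j\ne(0,0)$.

In the sector $F=\pm1$ we use the basis $(1\pm F)|s,k\rangle/\sqrt2$ with $s_0=1$. It is labelled by the configurations $\sigma$ with $\sum d_j$ even. A term on $I$ now acts on $\sigma$ in $I$ and at the site to its left. Its matrix elements acquire the factor $\pm1$ when $s_0$ is reversed.

The same local rule applies when $\sum d_j$ is odd, where we set terms covering the whole ring to zero. This defines Hermitian operators $\hat H_\pm$ on all configurations. They conserve the parity of $\sum d_j$. Dropping a constant,

$$\hat H_\pm=D+\sum_X\Phi_X+\sum_X\Psi_X,\qquad D=H_0+\frac K2\sum_jd_j .$$

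The $\Phi_X$ are the $Y_I$ and the second-neighbor terms of (2.2), with $T^z_jT^z_{j+2}$ replaced by $T^z_jT^z_{j+2}-1/4$. Each has $|X|\le4$ and annihilates configurations with no defect in $X$. A second-neighbor term acts only if $d_j+d_{j+1}=1$, and then has column sum $(|K_2^\perp|+|K_2^z|)/2$. The $Y_I$ contribute at most $C\varepsilon$ per excited trimer. Thus (2.5) gives

$$\sum_X\sum_{\sigma'}|\langle\sigma'|\Phi_X|\sigma\rangle|\le(1-\theta)D(\sigma).\tag{3.2}$$

The $\Psi_X$ are the $R_I$ and the $K_1^\perp$ terms. For any fixed $b>1$ and small enough $\varepsilon$,

$$\sum_{X\ni j}b^{|X|}\max_\sigma\sum_{\sigma'}|\langle\sigma'|\Psi_X|\sigma\rangle|\le\nu K,\qquad\nu=C_b(\delta+\varepsilon/\theta).\tag{3.3}$$

### 3.3. Polymer expansion

The Dyson series expresses ${\rm Tr}\,e^{-\beta\hat H_\pm}$ as a sum over periodic histories $\sigma(t)$. A history has weight $e^{-\int D\,dt}$ times a matrix element of $-\Phi_X$ or $-\Psi_X$ at each vertex.

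Divide the ring into blocks with lengths between $\ell\ge12$ and $2\ell$. Divide time into $m\ge6\ell$ rows of height $t_0=\ell/K$, so that $\beta=mt_0$. Call a cell *bad* if it contains a defect or meets a vertex. A *polymer* is a component of bad cells, connected through sides or corners.

The sum over histories factorizes over polymers. Let $\varrho(\Gamma)$ be the total weight of the histories whose set of bad cells is the polymer $\Gamma$.

**Lemma 1.** Given $\eta_1>0$, we can choose $\ell,\delta,\varepsilon_0$ so that the absolute weights of these histories sum to at most $\eta_1^{|\Gamma|}$.

*Proof.* Multiply the absolute weight of each history by

$$\mathcal B=e^{(\theta/2)\int D\,dt}\,(1+\theta/2)^{\#\{\Phi\text{-vertices}\}}\prod_{\Psi\text{-vertices}}b^{|X|}.$$

The modified weights are generated by a matrix with nonnegative off-diagonal entries. By (3.2) and $(1+\theta/2)(1-\theta)\le1-\theta/2$, only the $\Psi_X$ can make its column sums positive. By (3.3), the modified weights of the histories in $\Gamma$ with a given initial configuration sum to at most $e^{2\nu\ell^2|\Gamma|}$.

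We start time in the row where $\Gamma$ has the fewest cells. There are then at most $8^{2\ell|\Gamma|/m}\le2^{|\Gamma|}$ initial configurations.

It remains to bound $\mathcal B$ from below. The *neighborhood* of a cell consists of its block and the two adjacent blocks, in its own row and the preceding one. In the neighborhood of a bad cell, at least one of the following occurs:

- there is a $\Psi$-vertex;
- the total defect time is at least $t_0$;
- there are at least $\ell/4$ $\Phi$-vertices.

Indeed, if there is no $\Psi$-vertex, there is a defect within distance 3 of the cell during its row. Follow that defect backwards in time. At a $\Phi$-vertex, pass to a defect in the support just before the vertex, which exists and lies within distance 3. This path either stays in the neighborhood for a time $t_0$, or leaves it after at least $\ell/4$ vertices.

A space-time point lies in 6 neighborhoods. A $\Phi$-vertex meets at most 12, and a $\Psi$-vertex at most $6|X|$. Each defect contributes at least $K/2$ to $D$. Hence

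$$\mathcal B\ge\left[\min\{b^{1/6},\,e^{\theta\ell/24},\,(1+\theta/2)^{\ell/48}\}\right]^{|\Gamma|}.$$

Choose $b$ and $\ell$ so that the minimum exceeds $4/\eta_1$. Then choose $\delta$ and $\varepsilon_0$ so that $e^{2\nu\ell^2}\le2$. ∎

### 3.4. Gap and long-range order

We use the Kotecký–Preiss theorem [13] in the following form. If $|\varrho(\Gamma)|\le\eta_1^{|\Gamma|}$ with $\eta_1$ small, the logarithm of the partition function is a sum of cluster weights $\varphi$. The clusters containing a given cell satisfy $\sum|\varphi|e^{\rm size}\le\eta_2$, where $\eta_2\to0$ as $\eta_1\to0$.

Clusters of size less than $m/2$ do not depend on $m$. Translation invariance in time therefore gives numbers $E_\pm$ with

$$\log{\rm Tr}\,e^{-\beta\hat H_\pm}=-\beta E_\pm+O(Lme^{-m/2}).$$

Letting $m\to\infty$ shows that $E_\pm$ is the simple lowest eigenvalue of $\hat H_\pm$, with a gap of at least $K/2\ell$.

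A polymer that misses a row has an even number of walls at all times. Inserting $(-1)^{\sum d_j}$ in the trace thus changes only polymers of size at least $m$. So the ground state of $\hat H_\pm$ has even parity, and belongs to the physical sector $F=\pm1$.

If a polymer misses both a row and a block, each of its histories reverses every $s_j$ an even number of times. Its weight is then the same for both signs. This gives $|E_+-E_-|\le CKLe^{-cL}$.

Next insert $s_js_{j+r}=\prod_{i=j}^{j+r-1}(-1)^{d_i}$ at time zero. The new polymer weights still obey Lemma 1. A polymer that misses a row changes its weight only if, at time zero, it can have walls both inside and outside the interval. It then lies within distance $|\Gamma|+1$ of one of the two cells containing the endpoints. Subtracting the two cluster expansions and letting $m\to\infty$ gives

$$\langle s_js_{j+r}\rangle\ge e^{-C\eta_2}$$

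uniformly in $r$ and $L$. Inserting $P_j$ gives $\langle P_j\rangle\ge e^{-C\eta_2}$ in the same way.

Finally, $M_j=T_j^z$ on the range of $P_j$, and $\|e^{\mathcal G}M_je^{-\mathcal G}-M_j\|\le C\varepsilon$. Theorem 1 follows. ∎

## §4. Spin-Fluid State for the Ising-like Anisotropy

We now prove Theorem 2. Near $J_3=aJ_2/2\Delta$, the coupling $J_\perp^{\rm eff}$ is positive and of order $\varepsilon$. The ratio $J_z^{\rm eff}/J_\perp^{\rm eff}$ has a simple zero as a function of $J_3/J_2$. Introduce an energy unit $\kappa$ and put

$$v=J_\perp^{\rm eff}/\kappa-1,\qquad\lambda=J_z^{\rm eff}/\kappa .$$

At fixed $J_2$, any small pair $(v,\lambda)$ determines $(J_3,\kappa)$ continuously. We shall tune them so that the chain flows to free fermions.

### 4.1. Fermionic representation

Give each trimer a fermion $f$, and one further fermion $b_\alpha$ for each of its six excited states. Represent $|\bar0\rangle$ and $|0\rangle$ by $|{\rm vac}\rangle$ and $f^\dagger|{\rm vac}\rangle$. Represent the excited state $\alpha$ by $b_\alpha^\dagger(f^\dagger)^{n_\alpha}|{\rm vac}\rangle$, where $n_\alpha=0$ for $M=\frac12,-\frac32$ and $n_\alpha=1$ for $M=-\frac12,\frac32$. The fermion parity is then $(-1)^{M+1/2}$.

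The Jordan–Wigner transformation between trimers turns $v_j$ into an even local operator. We extend it by zero on the other, *unphysical*, Fock states. On a fermionic ring we obtain

$$\frac{\tilde H}\kappa=\sum_{j,\alpha}\frac{e_\alpha}\kappa b^\dagger_{\alpha j}b_{\alpha j}+\frac{1+v}2\sum_j(f_j^\dagger f_{j+1}+{\rm h.c.})+\lambda\sum_j(n_j-\tfrac12)(n_{j+1}-\tfrac12)+V_b ,\tag{4.1}$$

with $n_j=f_j^\dagger f_j$. Every normal-ordered monomial of $V_b$ contains some $b$ or $b^\dagger$ and has a coefficient $O(1)$. The strong trimer interaction has become a quadratic term with masses $e_\alpha/\kappa\ge c/\varepsilon$.

The operator $\tilde H$ is real, Hermitian and translation invariant. It conserves the charge in which $f$ counts 1 and $b_\alpha$ counts $M_\alpha+\frac12-n_\alpha$. It is also invariant under the particle–hole map

$$f_j\to(-1)^jf_j^\dagger,\qquad b_{\alpha j}\to\pm(-1)^jb_{\bar\alpha j}.$$

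Here the six signs are chosen so that, on a single trimer, the map acts on physical states as $F$. The factor $(-1)^j$ accounts for the reversal of the Jordan–Wigner string.

Fix a large even integer $\Lambda$ and take $\beta=L=\Lambda^N$. We expand the Gibbs state of (4.1) as a Grassmann integral. The interaction consists of the $v$, $\lambda$ and $V_b$ terms. The free covariance of $f$ is $1/\mathcal D(k)$, where $\mathcal D(k)=-ik_0+\cos k_1$.

Let $\chi$ be a smooth radial cutoff, equal to 1 for $|k|\le1/8$ and to 0 for $|k|\ge1/4$. Set

$$\chi_n(k)=\sum_\pm\chi\big(\Lambda^n(k_0,k_1\mp\pi/2)\big),$$

and let $\tilde\chi_n$ be the same function with $\Lambda^n$ replaced by $\Lambda^n/2$. Note that $\chi_N$ vanishes at every Matsubara frequency.

All the symmetries are inherited by the effective interactions. For the particle–hole map, one sees this by using antisymmetrized operator ordering and the mean value of the covariance at equal times. This only rearranges self-contractions.

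### 4.2. One integration

Let $w_n=(1+\Lambda^{-n}d)^2$, where $d$ is the length of the shortest network joining the arguments on the space-time torus. For an even, translation-invariant Grassmann series with $m$-leg kernels $W_m$, put

$$|W|_{\rho,n}=\sum_{m\ge2}\rho^m(\beta L)^{-1}\int|W_m|\,w_n .$$

For a series *pinned* at a point, we omit $(\beta L)^{-1}$ and include that point among the arguments of $w_n$.

A covariance $g$ has *determinant bound* $\gamma$ if $|\det(\langle\xi_i,\xi'_j\rangle g(x_i,y_j))_{i,j\le m}|\le\gamma^{2m}$ for all unit vectors $\xi_i,\xi_j'$. Gram's inequality gives $\gamma^2=(\beta L)^{-1}\sum_k|\hat g(k)|$. Pedra and Salmhofer [14] show that the full free-fermion covariance has an absolute constant as a determinant bound, for any dispersion and temperature. They also show that determinant bounds add when covariances are added.

Put $\alpha=\int|g|w_n$ and $\alpha'=\sup|g|w_n$. The truncated expectations $\mathcal E_p$ with respect to $g$ obey the standard tree bound [15]:

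$$|\mathcal E_1(W)|_{\rho,n}\le|W|_{\rho+\gamma,n},\qquad\frac{|\mathcal E_p(W_1,\dots,W_p)|_{\rho,n}}{p!}\le\Big(\frac{C\alpha}{\gamma^2}\Big)^{p-1}\prod_i|W_i|_{\rho+2\gamma,n}.\tag{4.2}$$

We recall the argument, since we need weights and pinned vertices. The tree formula writes $\mathcal E_p$ as a sum over trees, with all other contractions collected in a determinant. Each tree line costs $\alpha$, because $w_n$ is submultiplicative. A vertex with $m$ legs and $r$ tree lines costs

$$\frac{m!}{(m-r)!}(\rho+\gamma)^{m-r}\le r!\,\gamma^{-r}(\rho+2\gamma)^m,$$

and $\sum_{\rm trees}\prod r_i!\le C^pp!$.

If one vertex is pinned, we root the tree there. If two are pinned at distance $R$, we bound one line on the path between them by $\alpha'$ instead of $\alpha$. The unweighted norm then gains a factor $(1+\Lambda^{-n}R)^{-2}$. In both cases the bound includes the field-independent part.

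### 4.3. High-energy modes

Define three local forms $\mathcal L=(\mathcal L^z,\mathcal L^v,\mathcal L^\lambda)$. The first two are quadratic, with kernels $\mathcal D(k)$ and $\cos k_1$. The third is

$$\mathcal L^\lambda=\int dt\sum_j\psi_j^+\psi_j^-\psi^+_{j+1}\psi^-_{j+1}.$$

Let $\mathcal L_n$ denote these forms with every leg multiplied by $\tilde\chi_n$.

First integrate out the $b$ fields. Their covariance has $\gamma=O(1)$ and $\alpha=O(\varepsilon)$, and its self-contractions are $O(e^{-c\beta/\varepsilon})$. By (4.2), the entire effect of $V_b$ is an interaction of norm $O(\varepsilon)$.

Next integrate out $(1-\chi_0)/\mathcal D$, for which $\gamma$ and $\alpha$ are $O(1)$. The Hartree contraction cancels the $-\frac12$ in (4.1). The Fock contraction adds a bounded multiple of $\lambda\mathcal L^v$. These convergent series represent the Gibbs state exactly, by analyticity in an overall factor multiplying the interaction.

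Only finitely many Grassmann modes remain. For a small real $z$, add $z\mathcal L^z$ to the interaction and compensate by replacing the covariance $\chi_0/\mathcal D$ with

$$\sum_{n=0}^{N-1}\hat g_n,\qquad\hat g_n=\frac{\chi_n-\chi_{n+1}}{(1-z\chi_0)\mathcal D}.$$

With $u_{-1}=(z,v,\lambda)$, the interaction is now

$$(\mathsf T_{-1}u_{-1})\cdot\mathcal L_0+W_{-1},\qquad|W_{-1}|_{\rho,0}\le C_\rho(\varepsilon+|u_{-1}|^2).\tag{4.3}$$

Here and below, $\mathsf T_n$ is a shear $v\to v+\mu_n\lambda$ produced by the Fock contraction.

### 4.4. Infrared modes

The covariance $g_n$ has determinant bound $\gamma_0\Lambda^{-n/2}$, with $\gamma_0$ independent of $\Lambda$. Poisson summation gives $\alpha\le C_\Lambda\Lambda^n$ and $\alpha'\le C_\Lambda\Lambda^{-n}$. Fix $\rho=4\gamma_0$ and set

$$\|W\|_n=\Lambda^{2n}|W|_{\rho\Lambda^{-n/2},n}.$$

Let $\|W\|_n'$ be the same norm with $\rho/2$ in place of $\rho$. Then $\|\mathcal L_n\|_n\le C$. In this subsection, $C$ does not depend on $\Lambda$.

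**Lemma 2.** Let $W$ have the symmetries of §4.1. On fields supported in ${\rm supp}\,\chi_{n+1}$ we can write $W=y(W)\cdot\mathcal L_{n+1}+U$. Here $y(W)\in\mathbb R^3$ and $U$ are linear in $W$, $U$ has the same symmetries, and

$$|y(W)|\le C\|W\|_n',\qquad\|U\|_{n+1}\le C\Lambda^{-1}\|W\|_n' .$$

*Proof.* A change of scale multiplies the norm of the $m$-leg part by at most $\Lambda^2(2\Lambda^{-1/2})^m$. This settles $m\ge6$.

For $m=2,4$, lift the kernels to the infinite space-time by taking the coordinates relative to the first point in the symmetric fundamental domain, and antisymmetrize. This costs only a constant in the norm. Their Fourier transforms are now defined at all momenta.

Reality, Hermiticity and particle–hole symmetry give

$$\hat W_2(k_0,k_1)=\overline{\hat W_2(-k_0,-k_1)}=\hat W_2(k_0,-k_1)=-\hat W_2(-k_0,\pi-k_1).$$

Hence $\hat W_2$ vanishes at both Fermi points. To first order there, it is a real combination of $\mathcal D$ and $\cos k_1$.

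At the Fermi points, antisymmetry makes $\hat W_4$ vanish unless the two incoming momenta are opposite and the two outgoing momenta are opposite. In particular the umklapp value vanishes. One real number remains, and the corresponding number for $\mathcal L^\lambda$ is nonzero. These three numbers define $y(W)$ and satisfy the first bound.

Subtract $y(W)\cdot\mathcal L_n$ and multiply every leg by $\tilde\chi_{n+1}$. This leaves the value on the allowed fields unchanged, and turns $\mathcal L_n$ into $\mathcal L_{n+1}$. Apart from the Fermi phases, the operation is a convolution with a Schwartz function $\phi$ of width $\Lambda^{n+1}$.

For $m=2$, the vanishing Taylor coefficients allow us to replace $\phi(x-x')$ by

$$\phi(x-x')-\phi(x)+x'\cdot\nabla\phi(x).$$

Its $w_{n+1}$-weighted integral over $x$ is at most $C(|x'|/\Lambda^{n+1})^2\le C\Lambda^{-2}w_n$.

For $m=4$, only momentum-conserving choices of Fermi points contribute. For these we may subtract $\prod_i\phi(x_i-x_1')$ from $\prod_i\phi(x_i-x_i')$. The weighted integral of the difference is at most $C\Lambda^{-1}w_n$.

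The change of scale costs $4\Lambda$ for $m=2$ and $16$ for $m=4$. Returning to the torus does not increase the norm. ∎

The same decomposition, without the gain $\Lambda^{-1}$, applies to $W_{-1}$ at scale 0.

Suppose the interaction at scale $n$ is $u_n\cdot\mathcal L_n+U_n$. The Hartree contraction with $g_n$ vanishes by particle–hole symmetry, and the Fock contraction has $|\mu_n|\le C\Lambda^{-n}$. By (4.2), integrating out $g_n$ gives $(\mathsf T_nu_n)\cdot\mathcal L_n+W_n$, with

$$\|W_n\|_n'\le\|U_n\|_n+C_\Lambda(|u_n|+\|U_n\|_n)^2.$$

Lemma 2 then yields

$$u_{n+1}=\mathsf T_nu_n+y(W_n),\qquad\|U_{n+1}\|_{n+1}\le C\Lambda^{-1}\|W_n\|_n' .\tag{4.4}$$

We solve this recursion with $u_N=0$. Consider the compact convex set of sequences with

$$|u_n|\le C_1\bar\varepsilon\,2^{-n},\qquad-1\le n<N,$$

where $\bar\varepsilon=C_2\varepsilon$. For each such sequence, define $W_n$ and $U_{n+1}$ successively as above.

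Choose $C_2$ so that (4.3) gives $\|U_0\|_0\le\bar\varepsilon$ and $|y(W_{-1})|\le\bar\varepsilon$ for small $\varepsilon$. Take $\Lambda$ large, and then $\varepsilon$ small. Induction gives, for $n\ge0$,

$$\|U_n\|_n\le\bar\varepsilon2^{-n},\qquad\|W_n\|_n'\le2\bar\varepsilon2^{-n}.$$

Products of the $\mathsf T_n^{-1}$ are uniformly bounded. For a suitable $C_1$, independent of $\Lambda$, the continuous map

$$u_n\mapsto-\sum_{m=n}^{N-1}\mathsf T_n^{-1}\cdots\mathsf T_m^{-1}y(W_m)$$

therefore preserves our set. By Brouwer's theorem it has a fixed point, which solves (4.4).

For each $N$ we have thus found parameters with $|v|+|\lambda|\le C\varepsilon$ for which all effective interactions are uniformly small.

### 4.5. Correlations

Add to the interaction sources for two even local operators $O,O'$ at a large space-time distance $R$. The terms linear in one source are pinned series. We measure their field-dependent parts by $|\cdot|_{\rho\Lambda^{-n/2},n}$.

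By (4.2), an integration at most doubles this norm. The change of scale multiplies it by at most $4/\Lambda$. At scale $n$ it is therefore $O((8/\Lambda)^n)$.

The new terms bilinear in the two sources at step $n$ consequently have unweighted norm at most

$$C_{O,O'}(8/\Lambda)^{2n}(1+\Lambda^{-n}R)^{-2}.$$

The high-energy steps contribute $O(R^{-2})$. At each later step, the field-dependent part of such a term contracts by $8/\Lambda$, and adds at most twice its norm to the field-independent part. The final field-independent part is, up to sign, the truncated correlation. Choosing $\Lambda^\eta\ge64$ and $\Lambda^2>128$, we obtain

$$|\langle O;O'\rangle|\le C_{O,O'}\sum_{n\ge0}\frac{64^n}{(\Lambda^n+R)^2}\le C'_{O,O'}R^{-2+\eta},\tag{4.5}$$

uniformly in $N$, for separations in both space and imaginary time.

### 4.6. The ground state

Let $N\to\infty$ along a subsequence on which $J_3$, $\kappa$ and the Gibbs states converge. The limit is translation invariant and minimizes the energy density.

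Unphysical trimers are conserved and decoupled. Replacing one by a doublet state lowers the energy by at least $\min_\alpha e_\alpha-C\varepsilon>0$. So the limit contains none.

Invert the Jordan–Wigner transformation on even operators, and give odd operators expectation zero. This defines a translation-invariant spin state $\omega$ of minimal energy density. Such a state is a ground state [16]. Property 1 follows from the symmetries, and property 2 from (4.5).

Put $X_n=M_1+\dots+M_n$. We claim that $\omega(X_n^2)$ is unbounded, following Ref. [17]. The commuting $M_j$ form a stationary process, which is mixing by property 2. If $\omega(X_n^2)$ were bounded, a weak limit of Cesàro means of $-X_n$ would give $Y\in L^2$ with $M_1=\tau_1Y-Y$. Since $M_1$ is a half-odd integer, $\tau_1e^{2\pi iY}=-e^{2\pi iY}$. This contradicts mixing.

At finite $N$, the sum $\sum_r\langle M_0(t)M_r\rangle$ is independent of the imaginary time $t$. At $t=\beta/2$ it is $O(\beta^{-1+\eta})$ by (4.5). Dominated convergence gives $\sum_r\omega(M_0M_r)=0$, and hence

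$$\omega(X_n^2)\le\sum_r|r|\,|\omega(M_0M_r)| .$$

This proves property 3.

By the Lieb–Robinson bound, the spectral measures of $M_0$ converge weakly as $N\to\infty$. By (4.5) and Fatou's lemma, the Laplace transform of the limit is $O(t^{-2+\eta})$. So the $M_j$ have no spectral weight at zero energy. If the spectrum avoided $(0,E)$, we would have

$$E\,\omega(X_n^2)\le\tfrac12\,\omega([X_n,[H,X_n]])\le C,$$

because only two bonds fail to commute with $X_n$. This is impossible, which proves property 4. ∎

## §5. Concluding Remarks

We have proved both inversions proposed in Refs. [1, 2], with all orders in the inter-trimer couplings under control. The phenomenon also reaches further than the first-order phase diagram suggests. At $\Delta=0$, both chains have a gapped Néel phase of width at least $cJ_2^2$ around

$$J_3=J_2/\sqrt2+J_2J_4/4+O(J_2^3).$$

An Ising term in the Hamiltonian is therefore not needed for the inversion. Frustration can cancel the transverse pseudo-spin exchange, and virtual trimer excitations then supply the Ising coupling.

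Our theorems do not give the complete phase diagram. The constants in Theorem 1 have not been evaluated, and for fixed $0<\Delta<1$ it covers only part of the first-order Néel window. Theorem 2 constructs one ground state at a tuned value of $J_3$ for each $J_2$, and does not assert its uniqueness. We expect the SF state to occupy an open region around that value. A proof would require combining §4 with the vanishing of the Luttinger beta function [11], which we have not done.
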